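\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Quantitative regularity for nematic liquid crystal flows via backward uniqueness along the director}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional Ericksen--Leslie system with Newtonian viscous stress and the Oseen--Frank energy, for arbitrary positive splay, twist and bend constants. If the velocity and the director gradient of a classical solution are bounded by $A$ in $L^\infty_tL^3_x$, we bound them pointwise by a triple exponential of a power of $A$. At a blow-up time $T$, their $L^3$ norm therefore exceeds a power of $\log\log\log\frac1{T-t}$ along a sequence of times. This supplies the endpoint of the Serrin-type criterion of Hong, Li and Xin, together with a rate. Under a bound in weak $L^3$ only, we show that the singular points are finite in number, and that near each of them the cubic integral is at least a multiple of $\log\frac1{T-t}$ for all $t$ close to $T$. The proof uses a Carleman inequality whose weight varies in the direction of the director, an $\epsilon$-regularity theorem with polynomial constants, and analytic continuation along lines.

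\medskip
\emph{Key words}: Ericksen--Leslie system; Oseen--Frank energy; Critical norm; Blow-up rate; Carleman inequality.

\medskip
\emph{2020 Mathematics Subject Classification}: 35B44, 35B60, 35B65, 35Q35, 76A15.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper gives lower bounds for the growth of scale-invariant norms at a singularity of a nematic liquid crystal flow. A nematic is a fluid of elongated molecules whose mean orientation is described by a unit vector field, the director. The fluid transports the director, and distortions of the director exert an elastic stress on the fluid. The continuum theory is due to Ericksen \cite{Er} and Leslie \cite{Le}.

The three basic distortions, splay, twist and bend, have elastic constants $k_1,k_2,k_3>0$, which differ in real materials. Put $k=\min k_i$. Up to a null Lagrangian, the Oseen--Frank energy density $W$ is given by
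\begin{equation}\label{W}
2W(d,\nabla d)=k|\nabla d|^2+(k_1-k)(\dv d)^2+(k_2-k)(d\cdot\curl d)^2+(k_3-k)|d\times\curl d|^2 .
\end{equation}
We write $W=W(n,P)$, where $P=(P_1,P_2,P_3)$ and $P_j$ stands for $\partial_jd$. We study the form of the Ericksen--Leslie system treated in \cite{HLX,HX}:
\begin{equation}\label{EL}
\begin{cases}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=-\dv\sigma,\qquad \dv u=0,\\
\partial_td+u\cdot\nabla d=h,\qquad |d|=1 .
\end{cases}
\end{equation}
Here $u$ is the velocity, $p$ the pressure and $d$ the director. The elastic stress and the molecular field are
\[
\sigma_{ij}=\partial_id\cdot W_{P_j},\qquad h=\Pi_d\big(\partial_jW_{P_j}-W_n\big),\qquad \Pi_d=I-d\otimes d .
\]
If all $k_i=1$, then $h=\Delta d+|\nabla d|^2d$, and \eqref{EL} is called the simplified system. If $d$ is constant, \eqref{EL} becomes the Navier--Stokes system. The equations are invariant under
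\begin{equation}\label{scale}
(u,d,p)(x,t)\longmapsto(ru,\ d,\ r^2p)(x_0+rx,\ t_0+r^2t),
\end{equation}
and so are the norms of
\[
w=(u,\nabla d)
\]
in $L^3(\R^3)$ and in the weak space $L^{3,\infty}(\R^3)$. We begin with what is known about these norms for the Navier--Stokes system.

\subsection{Earlier work on the Navier--Stokes equations}

Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS} proved that a solution which stays bounded in $L^3$ does not blow up. This is the endpoint of the Prodi--Serrin criteria. Their argument combines compactness with backward uniqueness for the vorticity, and it gives no rate.

Tao \cite{Tao} obtained a triple exponential bound in terms of the $L^\infty_tL^3_x$ norm, and from it a triple logarithmic blow-up rate. His proof has three stages. A concentration of the solution is traced back in time to all larger scales. At each scale, Carleman inequalities turn it into a lower bound on an annulus at the final time. These lower bounds are then added over disjoint annuli.

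Barker and Prange \cite{BP} considered solutions bounded in $L^\infty_tL^{3,\infty}_x$, a form of the Type~I condition, and showed that the local $L^3$ norm grows logarithmically at a singular point. Under the same condition there are finitely many singular points at each time, by Choe, Wolf and Yang \cite{CWY}. Palasek \cite{Pa} removed one exponential from Tao's bound for axisymmetric solutions. Liu and Meng \cite{LM} have recently done so without symmetry. For the magnetohydrodynamic equations, the endpoint theorem is due to Mahalov, Nicolaenko and Shilkin \cite{MNS}, and its triple exponential form to Lai and Zhang \cite{LZ}.

\subsection{Statement of the main results}

Hong, Li and Xin \cite[Theorem 1]{HLX} constructed local strong solutions of \eqref{EL} and proved the following criterion.
\begin{itemize}
\item If the maximal existence time $T$ of a strong solution is finite, then
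\begin{equation}\label{serrin}
w\notin L^s(T/2,T;L^q(\R^3))\qquad\text{whenever }\ \tfrac2s+\tfrac3q=1,\quad 3<q\le\infty .
\end{equation}
\end{itemize}
For the simplified system, see also the criterion of Huang and Wang \cite{HW} and the theory for small $L^3$ data of Hineman and Wang \cite{HiW}. Singularities of that system in a bounded three-dimensional domain were constructed in \cite{HLLW}.

The endpoint $q=3$ is known for the harmonic map heat flow \cite{Wa}, and for the Ginzburg--Landau relaxation in which the constraint $|d|=1$ is dropped \cite{LMZ}. Already for the simplified system, regularity at the endpoint was listed as open by Huang \cite[Remark 1.3]{Hu}. We settle the question in its blow-up form, for all Frank constants and with explicit bounds.

A solution on $\R^3\times I$ is called \emph{classical} if, for some unit vector $n_\infty$, the functions $u$, $d-n_\infty$ and $p$ belong to $C^\infty(I;H^m)$ for every $m$. Below, $C_0$ is a large constant depending only on $k_1,k_2,k_3$, and
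\[
A\ge C_0,\qquad A_j=A^{C_0^j}.
\]

\begin{thm}\label{T1}
Let $(u,d)$ be a classical solution of \eqref{EL} on $\R^3\times[0,T]$ with
\begin{equation}\label{weak}
\sup_t\|w(t)\|_{L^{3,\infty}(\R^3)}\le A .
\end{equation}
Then for all $x_0\in\R^3$ and $0<t\le T$,
\begin{equation}\label{main}
\sqrt t\,|w(x_0,t)|\le\exp\Big(e^{e^{A_6}}\Big(1+\int_{B_{\sqrt t}(x_0)}|w(x,t)|^3\,dx\Big)\Big).
\end{equation}
In particular, if $\sup_t\|w(t)\|_{L^3}\le A$, then
\begin{equation}\label{triple}
|\nabla^jw(x,t)|\le\exp\exp\exp(A_7)\,t^{-\frac{j+1}2},\qquad j=0,1,2 .
\end{equation}
\end{thm}

Together with \eqref{serrin}, this gives a blow-up rate.

\begin{thm}\label{T2}
Let $(u,d)$ be a classical solution on $\R^3\times[0,T)$ whose maximal existence time is $T<\infty$. Then, with $c=C_0^{-8}$,
\[
\limsup_{t\to T}\frac{\|(u,\nabla d)(t)\|_{L^3(\R^3)}}{\big(\log\log\log\frac1{T-t}\big)^{c}}=\infty .
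\]
\end{thm}

The weak space is natural here, since the gradient of the point defect $x/|x|$ lies in $L^{3,\infty}$ but not in $L^3$. Under \eqref{weak} we obtain a much faster rate, which is local and holds at all times. Call $x_*$ a \emph{singular point} if $w$ is unbounded on $B_r(x_*)\times(T-r^2,T)$ for every small $r$.

\begin{thm}\label{T3}
Let $(u,d)$ be a classical solution on $\R^3\times[0,T)$ satisfying \eqref{weak}. Then it has fewer than $A_1^2$ singular points. If $x_*$ is one of them, then for all $T/2\le t<T$ and $0<R\le\sqrt T$,
\[
1+\int_{B_R(x_*)}|w(x,t)|^3\,dx\ \ge\ e^{-e^{A_6}}\log\frac{R^2}{T-t}.
\]
\end{thm}

\begin{remark}
The logarithm in Theorem \ref{T3} is the exact order of growth at any singularity with $|w|\le C(|x-x_*|+\sqrt{T-t})^{-1}$. For constant $d$, the bound of \cite{LM} has one exponential fewer than \eqref{triple}. Our extra exponential comes from Lemma \ref{L:lines}, and we do not know whether it can be removed. We do not treat weak solutions, or the anisotropic viscous stress of the full Leslie theory.
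\end{remark}

\subsection{Main ingredients of the proof}

As in \cite{BP,Tao}, the theorems follow by summing over scales a lower bound at the final time. To prove that bound we have to overcome three difficulties.

First, the director equation is a quasilinear system whose principal part is not scalar, so the Carleman inequalities of \cite{ESS,Tao} do not apply. However, when the equation is linearized at a constant director $n$, derivatives in the direction $n$ occur only through the scalar operator $k_3(n\cdot\nabla)^2$. We therefore use a weight that depends only on $t$ and $x\cdot n$. The same weight works for every diffusivity, so it serves the director and the vorticity together.

Second, the energy dissipation controls $h$ but not $\nabla^2d$, and no monotonicity formula of harmonic map type is available. The virial identity gives only a Morrey bound with a small exponent. We show that this bound and \eqref{weak} together prevent concentration of elastic energy. The result is an $\epsilon$-regularity theorem whose threshold is a power of $A$.

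Third, for the same reason we lack the time intervals of quantitative regularity on all of $\R^3$ which are used in \cite{BP,LM,LZ,Tao} for unique continuation. Instead we fix a time and continue analytically along lines that miss the few balls where regularity fails. The remaining lines fill a set of very small measure.

Two further devices come from earlier work. We locate a regular region by the one-sided stopping rule with a time margin of Liu and Meng \cite[Lemma 3.1]{LM}. We close a differential inequality by adjoining a gradient to the unknown, treating the highest derivatives as coefficients and weighting the components differently, as Lai and Zhang \cite{LZ} do for the magnetic field; see also \cite{MNS}. The outcome is the following.

\begin{prop}\label{P:main}
Put $\tau=e^{A_5}$ and $\eta=e^{-\tau^3}$. Let $(u,d)$ be a classical solution on $\R^3\times[-16,0]$ satisfying \eqref{weak}. Suppose that $|w(z_0)|\ge1$ for some $z_0\in B_1\times[-A_1^{-2},0]$. Then
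\[
\int_{B_{\tau^4}}|w(x,0)|^2\,dx>\eta .
\]
\end{prop}

\subsection{Notation}
\begin{enumerate}
\item The constants $C,c>0$ depend only on $k_1,k_2,k_3$, and not on $C_0$ or $A$. We take $C_0$ so large that $CA_j^C\le A_{j+1}$ for each such constant that occurs, and likewise $CA^C\le A_1$. We put $\ve=A_1^{-1}$.
\item Balls $B_r(x_0)$ are closed. For $z_0=(x_0,t_0)$ we put $Q_r(z_0)=B_r(x_0)\times[t_0-r^2,t_0]$. The centre is omitted when it is the origin. We write $x=(x',x_3)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\omega=\curl u$. Repeated indices are summed.
\item $f_\ell$ is the convolution in $x$ of $f$ with a standard mollifier supported in $B_\ell$.
\item Condition \eqref{weak} means that $|\{|w(\cdot,t)|>s\}|\le A^3s^{-3}$ for all $s>0$. At each time, for measurable sets $S$ and $\Lambda,R>0$, it gives
\begin{gather}
\int_S|w|\le CA|S|^{\frac23},\qquad\int_S|w|^2\le CA^2|S|^{\frac13},\qquad\int_{|x|>R}\frac{|w|^2}{|x|^4}\le\frac{CA^2}{R^3},\label{w1}\\
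\int_{\{|w|>\Lambda\}}|w|^2\le\frac{3A^3}\Lambda,\qquad\int_S|w|^2\le CA^{\frac32}\Big(\int_S|w|\Big)^{\frac12}.\label{w2}
\end{gather}
\item Our basic scale-invariant quantity is
\[
\Phi(z_0,r)=\frac1{r^3}\int_{t_0-r^2}^{t_0}\int_{\R^3}|w|^2\Big(1+\frac{|x-x_0|}r\Big)^{-4}dx\,dt .
\]
By \eqref{w1} the inner integral is at most $CA^2r$. We also put $\cT(t)=\int|w(x,t)|^2(1+|x|)^{-4}dx$.
\end{enumerate}

\subsection{Outline of the paper}
Section \ref{S2} contains the Carleman inequality and the $\epsilon$-regularity theorem. Section \ref{S3} deduces the three theorems from Proposition \ref{P:main}, which is proved in Section \ref{S4}. Appendix \ref{App} proves the interior estimates for bounded solutions.

\section{Preliminaries}\label{S2}

In this section $(u,d)$ is a classical solution satisfying \eqref{weak} on the time intervals that appear.

\subsection{Structure of the system, interior estimates and a Carleman inequality}

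Since $W(n,\cdot)$ is a quadratic form, the identity
\[
\cA^{ij}(n)P_j\cdot P_i=2W(n,\Pi_nP)+k_3\sum_j(n\cdot P_j)^2
\]
defines $3\times3$ matrices $\cA^{ij}(n)=\cA^{ji}(n)^{\mathsf T}$ that are polynomial in $n$. For $|n|=1$ this form is at least $k|P|^2$. Because $d\cdot\partial_i\partial_jd=-\partial_id\cdot\partial_jd$, the normal components of $\nabla^2d$ are quadratic in $\nabla d$. Hence
\begin{equation}\label{hform}
h=\cA^{ij}(d)\partial_i\partial_jd+\mathcal Q(d,\nabla d)=\partial_i\big(\cA^{ij}(d)\partial_jd\big)+q,\qquad|q|\le C|\nabla d|^2,
\end{equation}
where $\mathcal Q$ is a polynomial, homogeneous of degree two in $\nabla d$.

If all the $P_j$ are orthogonal to $e_3$, then \eqref{W} reads
\begin{align*}
2W(e_3,P)={}&k_3|P_3|^2+k(|P_1|^2+|P_2|^2)\\
&+(k_1-k)(P_1\cdot e_1+P_2\cdot e_2)^2+(k_2-k)(P_1\cdot e_2-P_2\cdot e_1)^2 .
\end{align*}
No term couples $P_3$ to $P_1$ or $P_2$. Therefore
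\begin{equation}\label{split}
\cA^{ij}(e_3)\partial_i\partial_j=k_3\partial_3^2+\sum_{i,j\le2}\cA^{ij}(e_3)\partial_i\partial_j .
\end{equation}

The derivatives of $d$ are orthogonal to $d$, so the chain rule gives
\begin{equation}\label{stress}
\partial_j(\sigma_{ij}-W\delta_{ij})=\partial_id\cdot h,\qquad\sigma_{ii}=2W,
\end{equation}
and $\partial_tW=\partial_j(W_{P_j}\cdot\partial_td)-h\cdot\partial_td$. Combining these with \eqref{EL}, we find that $e=\frac12|u|^2+W$ satisfies
\begin{equation}\label{energy}
\partial_te+|\nabla u|^2+|h|^2=\partial_j\big[u\cdot\partial_ju+W_{P_j}\cdot h-u_i\sigma_{ij}-(e+p)u_j\big].
\end{equation}
The pressure is $p=\mathcal R_i\mathcal R_jF_{ij}$, where the $\mathcal R_i$ are the Riesz transforms, $F=u\otimes u+\sigma$ and $|F|\le C|w|^2$.

The next lemma is proved in Appendix \ref{App}.

\begin{lem}[Interior estimates]\label{L:int}
Suppose that $|w|\le1/r$ on $Q_r(z_0)$, and put $\varrho=r/A$. Then at the point $z_0$,
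\begin{align}
\varrho^{m+1}|\nabla^mw|+\varrho^{m+3}|\partial_t\nabla^mw|&\le C,&&m=0,1,2,\label{int1}\\
\varrho^2|\partial_3^m\nabla u|+\varrho|\partial_3^m\nabla d|&\le C^{m+1}m!\,\varrho^{-m},&&m\ge0 .\label{int2}
\end{align}
\end{lem}

We prove the Carleman inequality by the usual splitting into symmetric and antisymmetric parts, as in \cite{ESS}.

\begin{lem}[Carleman inequality]\label{L:carl}
Let $\cP$ be $\partial_t+\Delta$ or $\partial_t+\cA^{ij}(e_3)\partial_i\partial_j$. Let $K\ge18\max(1,k_3)$, $0<T\le K^{-1}\log2$ and $\tau\ge1$, and put
\[
\theta(t)=e^{K(T-t)}-1,\qquad\psi(x,t)=\theta(t)\,(2\tau x_3-x_3^2).
\]
Then every smooth $\R^3$-valued $v$ with compact support in $\{x_3>0\}\times[0,T]$ satisfies
\begin{align*}
K\iint e^{2\psi}\big(|\nabla v|^2+\tau^2\theta|v|^2\big)\le{}&C\iint e^{2\psi}\big(|\cP v|^2+K^2|v|^2\big)+CK\tau^2e^{2\tau^2}\int|v(x,0)|^2dx\\
&+CK\int\big(|\nabla v|^2+x_3^2|v|^2\big)(x,T)\,dx ,
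\end{align*}
with $C$ independent of $K$, $T$ and $\tau$.
\end{lem}

\begin{proof}
By \eqref{split}, $\cP=\partial_t+\kappa\partial_3^2+\mathcal L$ with $\kappa\in\{1,k_3\}$. The operator $\mathcal L$ has constant coefficients, differentiates only in $x'$, and is symmetric in $L^2(\R^3)$. Moreover $b(f):=-(\mathcal Lf,f)\ge c\|\nabla_{x'}f\|^2$.

Put $y=x_3-\tau$, so that $\psi=\theta(\tau^2-y^2)$. Note that
\[
0\le\theta\le1,\qquad\theta'=-K(1+\theta),\qquad\theta''=K^2(1+\theta).
\]
For $f=e^\psi v$ we have $e^\psi\cP v=Sf+Nf$, where
\begin{gather*}
S=\kappa\partial_3^2+\mathcal L+U,\qquad N=\partial_t-2\kappa\psi_3\partial_3-\kappa\psi_{33},\\
U=\kappa\psi_3^2-\psi_t=4\kappa\theta^2y^2-\theta'(\tau^2-y^2).
\end{gather*}
The operator $\mathcal L$ commutes with $N$, and $\psi_{33}=-2\theta$ does not depend on $x$. Integration by parts in $x$ therefore gives
\[
2(Sf,Nf)=\frac d{dt}(Sf,f)-8\kappa^2\theta\|\partial_3f\|^2+\int(2\kappa\psi_3U_3-U_t)|f|^2,
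\]
and
\[
2\kappa\psi_3U_3-U_t=\theta''(\tau^2-y^2)-16\kappa\theta\theta'y^2-32\kappa^2\theta^3y^2 .
\]
With $m=K-\kappa\theta$ we also have
\[
\|Sf\|^2\ge-m(Sf,f)-\tfrac{m^2}4\|f\|^2\ge m\kappa\|\partial_3f\|^2+m\,b(f)-m\int U|f|^2-\tfrac{K^2}4\|f\|^2 .
\]
We add this to the formula for $2(Sf,Nf)$. The coefficient of $\|\partial_3f\|^2$ is $\kappa(K-9\kappa\theta)\ge\kappa K/2$. Since $\theta''+m\theta'=\kappa K\theta(1+\theta)$, the coefficient of $|f|^2$, apart from $-K^2/4$, is
\[
\kappa K\theta(1+\theta)\tau^2+\kappa\theta\big[15K(1+\theta)-32\kappa\theta^2-4m\theta\big]y^2\ \ge\ \kappa K\theta(\tau^2+y^2).
\]
Finally $e^{2\psi}|\nabla v|^2\le2|\nabla f|^2+8\theta y^2|f|^2$. Thus
\[
\|e^\psi\cP v\|^2+\tfrac{K^2}4\|f\|^2\ge\frac d{dt}(Sf,f)+cK\int e^{2\psi}\big(|\nabla v|^2+\tau^2\theta|v|^2\big).
\]

Now integrate over $[0,T]$. At $t=0$ we have $U\le2K\tau^2$ and $\psi\le\tau^2$, so $(Sf,f)\le2K\tau^2e^{2\tau^2}\|v\|^2$. At $t=T$ we have $f=v$ and $U=K(2\tau x_3-x_3^2)\ge-Kx_3^2$ on the support of $v$, so $-(Sf,f)\le C\|\nabla v\|^2+K\|x_3v\|^2$.
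\end{proof}

\subsection{$\epsilon$-regularity with polynomial constants}

The first lemma concerns a single time. It says that a small amount of elastic energy cannot sit at high frequencies.

\begin{lem}\label{L:ell}
There is $\beta\in(0,\frac13)$, depending only on the $k_i$, with the following property. If $E=\int_{B_{7/8}}(|\nabla d|^2+|h|^2)\le1$ at some time, and $0<\ell<\frac1{16}$, then at that time
\[
\int_{B_{3/4}}|\nabla d-\nabla d_\ell|^2\le C\ell E+CA^3\ell^{-3}E^{1+\beta}.
\]
\end{lem}

\begin{proof}
We may assume $E>0$. Write $B'=B_{13/16}$.

{\bf Step 1.} \emph{A Morrey bound.} Let $x_0\in B'$, $s\le\frac1{32}$ and $m(s)=\int_{B_s(x_0)}W$. Test \eqref{stress} with $x-x_0$ times a cutoff that equals one on $B_s(x_0)$ and is supported in $B_{2s}(x_0)$. The trace of $\sigma-WI$ is $-W$, so
\[
m(s)\le C\big(m(2s)-m(s)\big)+CsE .
\]
Filling the hole as in \cite{Wi}, we get $m(s)\le\frac C{C+1}m(2s)+sE$. Choose $\gamma\in(0,1)$ with $2^{-\gamma}>\frac C{C+1}$. Iteration gives $m(s)\le Cs^\gamma E$. It follows that
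\begin{equation}\label{morrey}
\int_{B_s(x)\cap B'}|\nabla d|^2\le Cs^\gamma E\qquad\text{for all }x\in\R^3,\ s>0 .
\end{equation}

{\bf Step 2.} \emph{Splitting the energy density.} Put
\[
\beta=\gamma/3,\qquad\Lambda=E^{-1-\beta},\qquad s_0=E^{1+2\beta},\qquad\mathcal V=|\nabla d|^2\,\mathbf 1_{B'\cap\{|\nabla d|\le\Lambda\}},
\]
and let $U=(-\Delta)^{-1}\mathcal V$. We sum the Newtonian potential over dyadic shells, using $\mathcal V\le\Lambda^2$ at radii below $s_0$ and \eqref{morrey} at larger radii. This gives
\[
0\le U\le C\big(\Lambda^2s_0^2+s_0^{\gamma-1}E\big)\le CE^\beta,\qquad\|\nabla U\|_2^2=\int U\mathcal V\le CE^{1+\beta}.
\]
The set $\{|\nabla d|>\Lambda\}$ is controlled by \eqref{w2}. Hence, for Lipschitz $f$ supported in $B'$,
\begin{equation}\label{kato}
\int|\nabla d|^2|f|\le CE^{\frac{1+\beta}2}\|\nabla f\|_2+3A^3E^{1+\beta}\|f\|_\infty .
\end{equation}

{\bf Step 3.} \emph{The energy estimate.} Let $n$ be a unit vector nearest to the mean of $d$ on $B_{7/8}$. By Poincar\'e's inequality, $\mathcal D=\cA(d)-\cA(n)$ satisfies $\|\mathcal D\|_{L^2(B_{7/8})}\le CE^{1/2}$. Put $g=d-d_\ell$. Subtracting from \eqref{hform} its mollification, we get in $B'$
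\[
\dv\big(\cA(d)\nabla g\big)=h-h_\ell-q+q_\ell+\dv\big((\mathcal D\nabla d)_\ell-\mathcal D\nabla d_\ell\big).
\]
By Young's convolution inequality, each of $q_\ell$, $(\mathcal D\nabla d)_\ell$ and $\mathcal D\nabla d_\ell$ has norm at most $C\ell^{-3/2}E$ in $L^2(B')$. Also $|g|\le2$ and $\|g\|_{L^2(B')}\le C\ell E^{1/2}$.

Let $\chi$ be a cutoff supported in $B'$ and equal to one on $B_{3/4}$. Test the equation with $\chi^2g$, and use \eqref{kato} for the term containing $q$. We obtain
\begin{align*}
k\|\chi\nabla g\|_2^2\le{}&C\big(\ell E^{\frac12}+\ell^{-\frac32}E+E^{\frac{1+\beta}2}\big)\|\chi\nabla g\|_2\\
&+C\big(E^{\frac12}+\ell^{-\frac32}E\big)\ell E^{\frac12}+CA^3E^{1+\beta}.
\end{align*}
Since $E\le1$, the lemma follows.
\end{proof}

Next we compare the solution with a solution of the linearized system, in the spirit of \cite{Lin}.

\begin{lem}\label{L:decay}
There is $\vartheta\in(0,\frac12)$, depending only on the $k_i$, such that
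\[
\Phi(z_0,r)\le A^{-60/\beta}\quad\Longrightarrow\quad\Phi(z_0,\vartheta r)\le\Phi(z_0,r).
\]
\end{lem}

\begin{proof}
By \eqref{scale} we may take $z_0=0$ and $r=1$. Write $\Phi=\Phi(0,1)=\int_{-1}^0\cT\,dt$ and $\ell=A^{-3}$.

{\bf Step 1.} \emph{Local energy.} Split $p=p_1+p_2$ with $p_1=\mathcal R_i\mathcal R_j(F_{ij}\mathbf 1_{B_2})$. Then $|\nabla p_2|\le C\cT$ on $B_1$. Let $\zeta$ be a cutoff that equals one on $Q_{7/8}$ and vanishes near the parabolic boundary of $Q_1$.

We use the Lorentz space inequalities $\|f\|_{L^{6,2}}\le C\|\nabla f\|_2$ and $\|fg\|_{L^{6/5,2}}\le C\|f\|_{L^{3,\infty}}\|g\|_2$, and the duality of $L^{6,2}$ and $L^{6/5,2}$ (see \cite{ON}). The Riesz transforms are bounded on $L^{6/5,2}$. Therefore
\[
\int\zeta|u|\big(|w|^2+|p_1|\big)\le CA\|\nabla(\zeta u)\|_2\|w\|_{L^2(B_2)}\le CA\big(\|\zeta\nabla u\|_2+\cT^{\frac12}\big)\cT^{\frac12}.
\]
By \eqref{w1}, also $\int\zeta|u||p_2-p_2(0,t)|\le CA\cT$. Multiply \eqref{energy} by $\zeta^2$ and integrate. The constant $p_2(0,t)$ drops out because $\dv u=0$. After absorbing the terms with $\zeta\nabla u$ and $\zeta h$, we have
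\[
\frac d{dt}\int\zeta^2e+\frac12\int\zeta^2\big(|\nabla u|^2+|h|^2\big)\le CA^2\cT .
\]
Thus
\begin{equation}\label{cacc}
\sup_{-(7/8)^2\le t\le0}\int_{B_{7/8}}|w|^2+\iint_{Q_{7/8}}\big(|\nabla u|^2+|h|^2\big)\le CA^2\Phi .
\end{equation}

{\bf Step 2.} \emph{High frequencies.} Let $E(t)$ be as in Lemma \ref{L:ell}. By \eqref{cacc}, its integral over $[-(7/8)^2,0]$ is at most $CA^2\Phi$. At the times when $E\le\Phi^{1/2}$ we apply that lemma. The other times have measure at most $CA^2\Phi^{1/2}$, and there we use the first term of \eqref{cacc}. For the velocity we use $\|u-u_\ell\|_{L^2(B_{3/4})}\le C\ell\|\nabla u\|_{L^2(B_{7/8})}$. Altogether,
\begin{equation}\label{high}
\iint_{Q_{3/4}}|w-w_\ell|^2\le C\big(A^2\ell+A^5\ell^{-3}\Phi^{\beta/2}\big)\Phi\le CA^{-1}\Phi .
\end{equation}

{\bf Step 3.} \emph{Low frequencies.} By \eqref{hform},
\begin{equation}\label{ddiv}
\partial_td=\partial_i\big(\cA^{ij}(d)\partial_jd\big)+q',\qquad|q'|\le C|w|^2 .
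\end{equation}
So the mean of $d$ against a fixed bump function in $B_{7/8}$ varies by at most $C\Phi^{1/2}$ over $[-1,0]$. By Poincar\'e's inequality there is a unit vector $n$, independent of time, with $\|d-n\|_{L^2(Q_{7/8})}\le C\Phi^{1/2}$. Then $(\cA(d)-\cA(n))\nabla d$ and $q'$ have norm at most $C\Phi$ in $L^1(Q_{7/8})$.

The velocity satisfies $(\partial_t-\Delta)u_\ell=-(\mathbb P\dv F)_\ell$, where $\mathbb P$ is the Leray projection. The kernel of $F\mapsto(\mathbb P\dv F)_\ell$ is bounded by $C(\ell+|x|)^{-4}$. So the right side is at most $C\ell^{-4}\cT$ on $B_1$.

Let $\mathcal L_n$ act as $\Delta$ on $u$ and as $\cA^{ij}(n)\partial_i\partial_j$ on each first derivative of $d$. Mollifying and differentiating \eqref{ddiv}, we conclude that
\[
f=(\partial_t-\mathcal L_n)w_\ell\qquad\text{satisfies}\qquad\|f\|_{L^1_tL^2_x(Q_{3/4})}\le C\ell^{-4}\Phi .
\]
Let $Z$ solve $(\partial_t-\mathcal L_n)Z=f\mathbf 1_{Q_{3/4}}$ in $\R^3\times(-1,0)$ with zero initial value. The energy estimate gives $\sup_t\|Z\|_2^2\le C\ell^{-8}\Phi^2\le CA^{-1}\Phi$.

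The function $H=w_\ell-Z$ solves a homogeneous parabolic system with constant coefficients in $Q_{3/4}$. By \eqref{high} and interior regularity,
\[
\iint_{Q_{3/4}}|w-H|^2\le CA^{-1}\Phi,\qquad\sup_{Q_{1/2}}|H|^2\le C\Phi .
\]
For $|x|\ge\frac12$ we have $(1+|x|/\vartheta)^{-4}\le C\vartheta^4(1+|x|)^{-4}$. Hence
\[
\Phi(0,\vartheta)\le C\big(\vartheta+\vartheta^2+\vartheta^{-3}A^{-1}\big)\Phi .
\]
We choose $\vartheta$ small, and then use that $A\ge C_0$ is large.
\end{proof}

\begin{prop}[$\epsilon$-regularity]\label{P:eps}
If $0<\mu\le1$ and $\Phi(z_0,r)\le\ve\mu^4$, then $|w|<\mu/r$ on $Q_{r/4}(z_0)$.
\end{prop}

\begin{proof}
Take $z_0=0$ and $r=1$. For $z\in Q_{1/2}$ we have $\Phi(z,\frac12)\le C\ve\mu^4\le A^{-60/\beta}$. We iterate Lemma \ref{L:decay}, and use $\Phi(z,s)\le\vartheta^{-3}\Phi(z,s')$ for $\vartheta s'\le s\le s'$. This gives
\begin{equation}\label{allscales}
\Phi(z,s)\le C\ve\mu^4\qquad\text{for }z\in Q_{1/2},\ 0<s\le\tfrac12 .
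\end{equation}

We finish by point selection, as in \cite{Sc}. Suppose that $|w|\ge\mu$ somewhere in $Q_{1/4}$. Let $D(x,t)=\frac12-\max(|x|,\sqrt{-t})$, and let $z_1$ maximize $D|w|$ over $Q_{1/2}$. Put $m=|w(z_1)|$ and $r_1=\mu/(8m)$. Then $mD(z_1)\ge\mu/4$, so $r_1\le D(z_1)/2$. Hence $|w|\le2m\le1/r_1$ on $Q_{r_1}(z_1)$.

By \eqref{int1}, $|\nabla w|\le C(A/r_1)^2$ and $|\partial_tw|\le C(A/r_1)^3$ on $Q_{r_1/2}(z_1)$. It follows that $|w|\ge m/2$ on $Q_s(z_1)$, where $s=cm(r_1/A)^2$. So
\[
\Phi(z_1,s)\ge cm^2s^2\ge c\mu^4A^{-4}.
\]
This contradicts \eqref{allscales}.
\end{proof}

Only a few separated points can violate the smallness condition.

\begin{lem}\label{L:count}
Let $y_1,\dots,y_N\in\R^3$ have mutual distances at least $r/4$, and let $\Phi((y_i,t),r)\ge\ve$ for all $i$. Then $N<A_1^2$.
\end{lem}

\begin{proof}
Take $r=1$. The set $\{|w|\le c\sqrt\ve\}$ contributes at most $\ve/2$ to each $\Phi((y_i,t),1)$. Moreover $\sum_i(1+|x-y_i|)^{-4}\le C$. By \eqref{w2}, $N\ve/2\le CA^3\ve^{-1/2}$. Thus $N\le CA^3A_1^{3/2}<A_1^2$.
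\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S3}

In this section we assume Proposition \ref{P:main}. We first carry out the summation over scales, following \cite{BP,Tao}.

\begin{lem}\label{L:sum}
Let $(u,d)$ be a classical solution on $\R^3\times[0,t]$ satisfying \eqref{weak}, and let $s_0>0$ and $0<R\le2\sqrt t$. Suppose that for every $s\in[s_0,\eta^3R]$ there is a point of $B_s(x_0)\times[t-A_1^{-2}s^2,t]$ at which $|w|\ge1/s$. Then
\[
\log\frac R{s_0}\le3\tau^3\Big(1+\eta^{-2}\int_{B_R(x_0)}|w(x,t)|^3dx\Big).
\]
\end{lem}

\begin{proof}
For such an $s$, let $\tilde w$ correspond to the solution rescaled by $s$ about $(x_0,t)$. Since $16s^2\le t$, Proposition \ref{P:main} gives $\int_{B_{\tau^4}}|\tilde w(x,0)|^2>\eta$. By \eqref{w1}, the ball $B_{\eta^2}$ contributes at most $CA^2\eta^2\le\eta/2$. H\"older's inequality and scaling now give
\[
\int_{\eta^2s<|x-x_0|\le\tau^4s}|w(x,t)|^3dx\ge c\,(\eta\tau^{-4})^{3/2}\ge\eta^2 .
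\]
For $s=\eta^{3i}R$ with $i\ge1$, these annuli are disjoint and lie in $B_R(x_0)$. At least $(3\tau^3)^{-1}\log(R/s_0)-1$ of these values of $s$ satisfy $s\ge s_0$. We add the corresponding inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $w(x_0,t)\ne0$. Apply Lemma \ref{L:sum} with $R=\sqrt t$ and $s_0=1/|w(x_0,t)|$, using the point $(x_0,t)$ for every $s$. Since $3\tau^3\eta^{-2}\le e^{e^{A_6}}$, we get \eqref{main}.

Now let $\sup_t\|w(t)\|_3\le A$. Then \eqref{weak} holds, and $\sqrt t\,|w|\le\Lambda:=\exp(2A^3e^{e^{A_6}})$. We obtain \eqref{triple} from \eqref{int1} with $r=\sqrt t/(2\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $l(t)=\log\log\log\frac1{T-t}$, and suppose that the upper limit is finite. For $t$ close to $T$ we then have $\sup_{s\le t}\|w(s)\|_3\le l(t)^{2c}$. Apply \eqref{triple} on $[0,t]$ with $A=l(t)^{2c}$, for which $A_7\le l(t)^{1/2}$. For $t$ close to $T$ this gives
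\[
\sqrt t\,\|w(t)\|_\infty\le\exp\exp\exp\big(l(t)^{1/2}\big)\le(T-t)^{-1/4}.
\]
Thus $w\in L^2(T/2,T;L^\infty)$, which contradicts \eqref{serrin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $x_*$ be singular and $r<\sqrt T$. The function $t\mapsto\Phi((x_*,t),r)$ is Lipschitz up to $t=T$, with constant $CA^2r^{-2}$. If its value at $T$ were below $\ve$, Proposition \ref{P:eps} would give $|w|<1/r$ on $B_{r/4}(x_*)$ for all $t$ near $T$. Hence
\[
\Phi((x_*,T),r)\ge\ve\qquad\text{for all }r<\sqrt T .
\]
The proof of Lemma \ref{L:count} uses only \eqref{weak}, so the lemma applies at time $T$. Taking $r$ small, we see that any finite set of singular points has fewer than $A_1^2$ elements.

Let $s_0=A_1^2\sqrt{T-t}$, $s\in[s_0,\eta^3R]$ and $r=s/A_1$. Then
\[
\Phi((x_*,t),r)\ge\ve-CA^2A_1^{-2}\ge\ve/2 .
\]
If we had $|w|<1/s$ on $B_s(x_*)\times[t-r^2,t]$, then \eqref{w1} would give
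\[
\Phi((x_*,t),r)\le CA_1^{-2}+CA^2A_1^{-3}<\ve/2 .
\]
So Lemma \ref{L:sum} applies with $x_0=x_*$, and
\[
\log\frac{R^2}{T-t}\le4\log A_1+6\tau^3\Big(1+\eta^{-2}\int_{B_R(x_*)}|w(x,t)|^3dx\Big).
\]
This implies the stated inequality.
\end{proof}

\section{The lower bound at the final time}\label{S4}

We prove Proposition \ref{P:main} by contradiction. Throughout this section we assume its hypotheses, together with
\begin{equation}\label{small}
\int_{B_{\tau^4}}|w(x,0)|^2dx\le\eta .
\end{equation}
In Section \ref{S41} we find a point where $|w|\ge1$ next to a very large regular half-ball. In Section \ref{S42} we show that $\omega$ and $\nabla d$ are extremely small in a box inside the half-ball. In Section \ref{S43} we carry this smallness back to a neighbourhood of the point, and in Section \ref{S44} we reach a contradiction.

The parameters are
\[
\delta=A_2^{-1},\qquad M=A_2^3,\qquad\rho=A_4^{-1},\qquad\tau=e^{A_5},\qquad L=\tau^3,\qquad\eta=e^{-\tau^3}.
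\]
By \eqref{small} and Poincar\'e's inequality, $d(\cdot,0)$ is close to a unit vector in $L^2(B_{\tau^4})$. The system and the hypotheses are invariant under a simultaneous rotation of $x$, $u$ and $d$. So we may assume
\begin{equation}\label{smalld}
\int_{B_{\tau^4}}|d(x,0)-e_3|^2dx\le C\tau^8\eta .
\end{equation}

\subsection{A half-ball of regularity}\label{S41}

The following is a version for half-balls of the stopping rule in \cite[Lemma 3.1]{LM}.

\begin{lem}\label{L:stop}
There are $T\in[3\delta,2A_1^{-2}]$ and a point $(x_*,t_*)$ with
\[
B_{4L}(x_*)\subset B_{\tau^4},\qquad-T+3\delta\le t_*\le0,\qquad|w(x_*,t_*)|\ge1,
\]
such that $|w|<1$ on $\{x\in B_{4L}(x_*):(x-x_*)\cdot e_3\ge1\}\times[-T-\delta,0]$.
\end{lem}

\begin{proof}
Put $T_j=A_1^{-2}+4j\delta$. Starting from the point $z_0$ of Proposition \ref{P:main}, we choose points $z_j=(y_j,t_j)$ with $|w(z_j)|\ge1$ and $t_j\ge-T_j$. Given $z_j$, we take for $z_{j+1}$ any point of
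\[
\{x\in B_{4L}(y_j):(x-y_j)\cdot e_3\ge1\}\times[-T_{j+1},0]
\]
at which $|w|\ge1$. If there is no such point, we stop.

The $y_j$ have mutual distances at least one. As long as $j\le A_1^2$ we have $T_j\le1$, so $z_j\in Q_1(y_j,0)$. Proposition \ref{P:eps} with $\mu=1$ then forces $\Phi((y_j,0),4)>\ve$. By Lemma \ref{L:count}, the process stops at some $J<A_1^2$.

Take $(x_*,t_*)=z_J$ and $T=T_J+3\delta$. Then $|x_*|+4L\le1+4L(J+1)\le\tau^4$.
\end{proof}

We translate in space so that $x_*=0$. Then \eqref{small} and \eqref{smalld} hold with the integrals taken over $B_{4L}$. Put $\Omega=\{x\in B_{3L}:x_3\ge2\}$. Lemma \ref{L:int} with $r=\sqrt\delta$ gives
\begin{equation}\label{reg}
|w|\le1,\qquad|\nabla^mw|+|\partial_t\nabla^mw|\le M\quad(m=0,1,2)\qquad\text{on }\Omega\times[-T,0].
\end{equation}

\subsection{Backward propagation of smallness}\label{S42}

\begin{lem}\label{L:box}
Let $\mathcal B=[-2A_3,2A_3]^2\times[3A_3,4A_3]$. Then $|\omega|+|\nabla d|\le e^{-\tau}$ on $\mathcal B\times[-T+\delta,0]$.
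\end{lem}

\begin{proof}
{\bf Step 1.} \emph{A closed differential inequality.} The function $\phi=d-e_3$ satisfies
\[
\partial_t\phi-\cA^{ij}(e_3)\partial_i\partial_j\phi=J:=\big(\cA^{ij}(d)-\cA^{ij}(e_3)\big)\partial_i\partial_jd+\mathcal Q(d,\nabla d)-u\cdot\nabla d .
\]
On $\Omega\times[-T,0]$, \eqref{reg} gives $|J|\le CM(|\phi|+|\nabla\phi|)$ and
\begin{align*}
|\nabla J|&\le C|\nabla^3d||\phi|+C\big(1+|\nabla^2d|+|\nabla u|\big)|\nabla\phi|+|u||\nabla^2\phi|\\
&\le CM(|\phi|+|\nabla\phi|)+|\nabla^2\phi| .
\end{align*}
The vorticity satisfies $\partial_t\omega-\Delta\omega=\omega\cdot\nabla u-u\cdot\nabla\omega-\curl\dv\sigma$. Since $\sigma$ is quadratic in $\nabla d$,
\[
|\partial_t\omega-\Delta\omega|\le M|\omega|+|\nabla\omega|+CM\big(|\nabla\phi|+|\nabla^2\phi|\big).
\]
The coefficient $M$ in front of $|\nabla^2\phi|$ is too large for Lemma \ref{L:carl}. We remove it by giving $\omega$ the weight $M^{-1}$. This costs nothing, because the bounds for $J$ and $\nabla J$ do not involve $\omega$.

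Reverse time and set
\[
V(x,t)=(\phi,\ \partial_1\phi,\ \partial_2\phi,\ \partial_3\phi,\ M^{-1}\omega)(x,-t).
\]
Let $\cP$ act as $\partial_t+\cA^{ij}(e_3)\partial_i\partial_j$ on the first four entries and as $\partial_t+\Delta$ on the last. On $\Omega\times[0,T]$ we have
\begin{equation}\label{ineq}
|\cP V|\le C|\nabla V|+CM|V|,\qquad|V|\le C,\qquad|\nabla V|+|\partial_tV|\le CM .
\end{equation}

{\bf Step 2.} \emph{Localization.} Let $\chi$ be a cutoff supported in $\Omega$, equal to one on $\{x\in B_{2L}:x_3\ge3\}$, and with $|\nabla\chi|+|\nabla^2\chi|\le C$. Put $g=\chi e^{-\langle x\rangle}$ and $v=gV$. By \eqref{ineq},
\begin{equation}\label{Pv}
|\cP v|\le C|\nabla v|+CM|v|+CMe^{-\langle x\rangle}\big(\mathbf 1_{\{2\le x_3\le3\}}+\mathbf 1_{\{|x|\ge2L\}}\big).
\end{equation}
At time zero, \eqref{small} and \eqref{reg} give
\[
\int g^2|\omega|^2=\int u\cdot\curl(g^2\omega)\le CM\eta^{1/2}.
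\]
Using \eqref{small} and \eqref{smalld} for the other entries, we get
\begin{equation}\label{v0}
\int|v(x,0)|^2dx\le C\tau^8\eta+C\eta^{1/2}\le e^{-3\tau^2}.
\end{equation}

{\bf Step 3.} \emph{The Carleman inequality.} Apply Lemma \ref{L:carl} to each entry of $v$, and add. We fix $K$, depending only on the $k_i$, so large that the term $C|\nabla v|$ in \eqref{Pv} is absorbed. The condition $T\le K^{-1}\log2$ holds because $T\le2A_1^{-2}$.

We have $\psi\le\tau^2$ everywhere, and $\psi\le6\tau$ for $2\le x_3\le3$. So the last term of \eqref{Pv} contributes at most $CM^2(e^{12\tau}+e^{2\tau^2-2L})$. By \eqref{ineq} and \eqref{v0}, the terms at $t=0$ and $t=T$ are at most $CM^2$. Therefore, for a constant $C_1$ depending only on the $k_i$,
\[
\tau^2\iint\theta e^{2\psi}|v|^2\le C_1M^2\iint e^{2\psi}|v|^2+CM^2e^{12\tau}.
\]
At the times when $\tau^2\theta\ge2C_1M^2$, the integral on the right is absorbed by the left side. At the other times $\psi\le\tau^2\theta\le2C_1M^2$, so these contribute at most $CM^2e^{4C_1M^2}\le e^\tau$. Hence
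\[
\iint\theta e^{2\psi}|v|^2\le e^{13\tau}.
\]

On $\mathcal B\times[0,T-\delta]$ we have $\theta\ge\delta$, $g^2\ge e^{-\tau}$ and $2\psi\ge6\delta A_3\tau\ge100\tau$. Thus
\[
\iint_{\mathcal B\times[0,T-\delta]}|V|^2\le e^{-80\tau}.
\]
If $|V|\ge e^{-2\tau}$ at some point of this set, the Lipschitz bound in \eqref{ineq} makes the integral at least $cM^{-4}e^{-12\tau}$, which is impossible. So $|V|<e^{-2\tau}$ there, and the lemma follows.
\end{proof}

\subsection{Propagation of smallness along lines}\label{S43}

\begin{lem}\label{L:lines}
For every $t\in[-T+\delta,0]$ there is a set $Y\subset\R^2$ of fewer than $A_1^2$ points such that
\[
|\omega(x,t)|+|\nabla d(x,t)|\le\rho\qquad\text{whenever }x\in B_{2A_3}\text{ and }\dist(x',Y)\ge\rho .
\]
\end{lem}

\begin{proof}
Choose a maximal subset of $\{x:\Phi((x,t),\rho)>\ve\}$ whose points have mutual distances at least $\rho$. By Lemma \ref{L:count} it has fewer than $A_1^2$ points. Let $Y$ be its projection to the $x'$ plane.

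Fix $x'$ with $|x'|\le2A_3$ and $\dist(x',Y)\ge\rho$. By maximality, $\Phi((x',s,t),\rho)\le\ve$ for every $s\in\R$. Proposition \ref{P:eps} gives $|w|\le1/\rho$ on $Q_{\rho/4}(x',s,t)$. Let $f(s)$ be any component of $\omega$ or $\nabla d$ at $(x',s,t)$. By \eqref{int2},
\[
|f^{(m)}(s)|\le m!\,(CA/\rho)^{m+2}\qquad\text{for all }s\in\R,\ m\ge0 .
\]
So $f$ extends holomorphically to the strip $|\operatorname{Im}s|<\rho^2$, where $|f|\le\rho^{-3}$. By Lemma \ref{L:box}, $|f|\le e^{-\tau}$ on the segment $I=[3A_3,4A_3]$.

Let $\varpi$ be the harmonic measure of $I$ in the strip with $I$ removed. By scaling and the maximum principle, $\varpi(3A_3-\rho^2)\ge c$. The open disc of radius $\rho^2$ about any real $s\le3A_3-\rho^2$ lies in this domain. Harnack's inequality along a chain of such discs gives
\[
\varpi(s)\ge\exp(-CA_3\rho^{-2})\ge\tau^{-1/2}\qquad\text{for }-2A_3\le s\le2A_3 .
\]
The function $\log|f|$ is subharmonic and bounded above. So for these $s$,
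\[
|f(s)|\le\rho^{-3}e^{-\tau\varpi(s)}\le\rho^{-3}e^{-\sqrt\tau}\le\rho/12 .
\]
We add over the twelve components.
\end{proof}

\subsection{Proof of Proposition \ref{P:main}}\label{S44}

Fix $t\in[-T+\delta,0]$, and let $Y$ be given by Lemma \ref{L:lines}. We claim that
\begin{equation}\label{L1}
\int_{B_{A_2}}|w(x,t)|\,dx\le A_3^{-1/2}.
\end{equation}
The set $\Sigma=\{x\in B_{2A_3}:\dist(x',Y)\le2\rho\}$ has measure at most $CA_1^2A_3\rho^2$. By \eqref{w1},
\begin{equation}\label{tubes}
\int_\Sigma|w|\le A_3\rho^{4/3}.
\end{equation}
On $B_{A_2}\setminus\Sigma$ we have $|\nabla d|\le\rho$. It remains to estimate $u$ on this set.

Let $\zeta(x')\in[0,1]$ be a Lipschitz function with $|\nabla\zeta|\le1/\rho$ that vanishes where $\dist(x',Y)\le\rho$ and equals one where $\dist(x',Y)\ge2\rho$. Let $\chi$ be a cutoff supported in $B_{2A_3}$, equal to one on $B_{A_3}$, and with $|\nabla\chi|\le C/A_3$. The field $\chi\zeta u$ has compact support, so it is recovered from its curl and divergence:
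\[
|(\chi\zeta u)(x)|\le C\int\frac{f_1(y)+f_2(y)}{|x-y|^2}\,dy,\qquad f_1=\chi\zeta|\omega|+\chi|\nabla\zeta||u|,\quad f_2=|\nabla\chi||u| .
\]
Lemma \ref{L:lines} and \eqref{tubes} give $\|f_1\|_1\le CA_3^3\rho+A_3\rho^{1/3}$. The function $f_2$ vanishes for $|y|<A_3$, and $\|f_2\|_1\le CAA_3$ by \eqref{w1}. Integrating over $x\in B_{A_2}$, we find
\[
\int_{B_{A_2}\setminus\Sigma}|u|\le CA_2\big(A_3^3\rho+A_3\rho^{1/3}\big)+CAA_2^3A_3^{-1}.
\]
Since $\rho=A_4^{-1}$, this proves \eqref{L1}.

The interval $[t_*-\delta,t_*]$ lies in $[-T+\delta,0]$. We estimate $\Phi$ at the point $(0,t_*)$ and the scale $\sqrt\delta$, using \eqref{L1} and \eqref{w2} inside $B_{A_2}$, and \eqref{w1} outside:
\[
\Phi\big((0,t_*),\sqrt\delta\big)\le C\delta^{-1/2}A^{3/2}A_3^{-1/4}+C\delta^{3/2}A^2A_2^{-3}\le\ve\delta^2 .
\]
Proposition \ref{P:eps} with $r=\mu=\sqrt\delta$ gives $|w(0,t_*)|<1$. This contradicts Lemma \ref{L:stop}. Hence \eqref{small} is false, and Proposition \ref{P:main} is proved. \qed

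\appendix
\section{Proof of Lemma \ref{L:int}}\label{App}

We use the following linear theory (see \cite{DK,So}). Let the matrices $a^{ij}(x,t)$ be bounded and uniformly continuous, with $a^{ij}P_j\cdot P_i\ge c|P|^2$, and let $1<q<\infty$.
\begin{itemize}
\item The $W^{2,1}_q$ norm of $f$ on a smaller cylinder is controlled by the $L^q$ norms of $f$ and $(\partial_t-a^{ij}\partial_i\partial_j)f$ on a larger one.
\item The operator $\partial_t-a^{ij}\partial_i\partial_j$ is an isomorphism onto $L^q(Q_1)$ from the functions in $W^{2,1}_q(Q_1)$ that vanish on the parabolic boundary.
\item If $(\partial_t-\Delta)f=\dv G$, the $L^q$ norm of $\nabla f$ on a smaller cylinder is controlled by those of $f$ and $G$ on a larger one.
\end{itemize}

Rescale by $\varrho=r/A$ about $z_0$. Then $|w|\le1/A$ on $Q_A$. By \eqref{w1},
\[
|w|\le1\ \text{ on }Q_1,\qquad\cT\le C\ \text{ on }[-1,0].
\]
Only these two bounds are used below, so no constant depends on $A$.

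{\bf Step 1.} \emph{Derivatives of finite order.} On $Q_{9/10}$ and for small $\ell$, we have $|d-d_\ell|\le\ell$, and $|\partial_td_\ell|\le C/\ell$ by \eqref{ddiv}. Hence $d$ is H\"older continuous in time with exponent $\frac12$, and $\cA(d)$ has a controlled modulus of continuity.

Suppose that $w,\dots,\nabla^mw$ are bounded in $L^q$ for every $q<\infty$ on some cylinder $Q_s$ with $\frac12<s\le\frac9{10}$. This holds for $m=0$. By \eqref{hform},
\[
\big(\partial_t-\cA^{ij}(d)\partial_i\partial_j\big)\nabla^md
\]
is a polynomial in $d,w,\dots,\nabla^mw$. So $\nabla^{m+2}d$ is bounded in every $L^q$ on a smaller cylinder.

Let $\chi$ be a cutoff supported in $B_s$ and equal to one on a slightly smaller ball. Write $p=\mathcal R_i\mathcal R_j(\chi F_{ij})+p'$. The first term has $m$ spatial derivatives in every $L^q$. On a still smaller ball, each spatial derivative of $p'$ of positive order is bounded by a multiple of $\cT$. Since $(\partial_t-\Delta)\nabla^mu=-\nabla^m(\dv F+\nabla p)$, we find that $\nabla^{m+1}u$ is bounded in every $L^q$ on a smaller cylinder.

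By induction, all spatial derivatives of $w$ are bounded in every $L^q$ on cylinders slightly larger than $Q_{1/2}$. By the equations, so are their first time derivatives. Sobolev's inequality in space-time bounds $\nabla^mw$ pointwise. The decomposition of $p$ and the equations then give
\begin{equation}\label{finite}
|\nabla^mw|+|\nabla^{m+1}p|+|\partial_t\nabla^m(u,d)|\le C_m\qquad\text{on }Q_{1/2}.
\end{equation}
This proves \eqref{int1}.

{\bf Step 2.} \emph{Analyticity.} We use the parameter method of Angenent \cite{An}, in the localized form of \cite{EPS}. Consider the complex Banach spaces
\[
X=W^{2,1}_6(Q_1)^6\times L^6_tW^{1,6}_x(Q_1),\qquad\mathcal Y=L^6(Q_1)^6\times L^6_tW^{-1,6}_x(Q_1).
\]
Functions in $W^{2,1}_6(Q_1)$ and their spatial gradients are continuous on $Q_1$. Put $n=d(0,0)$, $\phi=d-n$ and $\mathbf U=(u,\phi,p-p(0,t))$. Let $b>0$ be a small constant, fixed below. By \eqref{finite}, after a further rescaling by a factor depending only on $b$ and the $k_i$, we have $\|\mathbf U\|_X\le b$.

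The equations take the form $\mathcal M\mathbf U=\mathcal N_0(\mathbf U)$, where
\begin{gather*}
\mathcal M(u,\phi,p)=\big(\partial_tu-\Delta u+\nabla p,\ \ \partial_t\phi-\cA^{ij}(n)\partial_i\partial_j\phi,\ \ -\Delta p\big),\\
\mathcal N_0=(-G,\ J,\ \dv G),\qquad G=\dv F,\\
J=\big(\cA^{ij}(n+\phi)-\cA^{ij}(n)\big)\partial_i\partial_j\phi+\mathcal Q(n+\phi,\nabla\phi)-u\cdot\nabla\phi .
\end{gather*}
Both $G$ and $J$ are polynomials in $u,\phi,\nabla u,\nabla\phi,\nabla^2\phi$. They have no constant or linear terms, and they are affine in $\nabla^2\phi$.

Let $X_0\subset X$ consist of the triples for which $u$ and $\phi$ vanish on the parabolic boundary and $p$ vanishes on the lateral boundary. Then $\mathcal M:X_0\to\mathcal Y$ is an isomorphism, uniformly in $n$. Indeed, one solves first for $p$, and then for $u$ and $\phi$.

Let $\chi(x,t)$ be a cutoff that equals one near the origin and vanishes near the parabolic boundary of $Q_1$. For small real $\xi$, put $f^\xi(x,t)=f(x+\xi\chi(x,t)e_3,t)$. The chain rule gives
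\[
(\partial_jf)^\xi=D_jf^\xi,\qquad D_j=\partial_j-\frac{\xi\,\partial_j\chi}{1+\xi\,\partial_3\chi}\,\partial_3,\qquad j\in\{1,2,3,t\}.
\]
So $\mathbf U^\xi$ solves the same system with each $\partial_j$ replaced by $D_j$. Moving all the new terms to the right, we write this as $\mathcal M\mathbf U^\xi=\mathcal N_\xi(\mathbf U^\xi)$.

The coefficients of $D_j-\partial_j$ are holomorphic in $\xi$ near $0\in\mathbb C$, and are $O(|\xi|)$ in $C^2$. Hence $(\xi,\mathbf V)\mapsto\mathcal N_\xi(\mathbf V)$ is holomorphic with values in $\mathcal Y$. It vanishes at $\mathbf V=0$, and on the unit ball of $X$,
\[
\|\mathcal N_\xi(\mathbf V)-\mathcal N_\xi(\mathbf V')\|_{\mathcal Y}\le C\big(|\xi|+\|\mathbf V\|_X+\|\mathbf V'\|_X\big)\|\mathbf V-\mathbf V'\|_X .
\]
We can therefore fix $b$, depending only on the $k_i$, so that for all complex $|\xi|<b$ the map
\[
\mathbf Z\longmapsto\mathcal M^{-1}\big(\mathcal N_\xi(\mathbf U+\mathbf Z)-\mathcal N_0(\mathbf U)\big)
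\]
sends the closed ball of radius $b$ in $X_0$ into itself, with Lipschitz constant at most $\frac12$. Its fixed point $\mathbf Z(\xi)$ is a uniform limit of Picard iterates, so it is holomorphic in $\xi$.

The solution is smooth, so $\mathbf U^\xi-\mathbf U$ lies in this ball for real $\xi$ close to zero. It is a fixed point, and hence equals $\mathbf Z(\xi)$. Now evaluate spatial gradients at the origin, near which $\chi=1$. For real $\xi$ near zero, the function $\xi\mapsto(\nabla u,\nabla d)(\xi e_3,0)$ agrees with a function that is holomorphic and bounded by $C$ in the disc $|\xi|<b$. Cauchy's estimates give
\[
|\partial_3^m(\nabla u,\nabla d)(0,0)|\le C\,m!\,b^{-m}.
\]
Undoing the two rescalings proves \eqref{int2}. \qed

\end{document}
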